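\documentclass[10pt]{article}

\usepackage{amsfonts,a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\title{A short proof of the first moment estimate for quadratic twists of newforms in $S_2(\Gamma_0(dp^2))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
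We give a short proof of Le Fourn's estimate for the weighted sum of the values $L(f\otimes\chi,1)$ over the newforms $f \in S_2(\Gamma_0(dp^2))$ fixed by $w_{p^2}$. An exact identity reduces this sum to sums over full spaces of cusp forms, and these are estimated by a pointwise bound on twisted Poincar\'e series. No trace formula for Atkin--Lehner eigenspaces is needed. The original statement omits a term $-2\pi/(p-1)$, without which it is false, and we restore it. Our error term is slightly smaller than the original one, and $d$ may be any prime.

\smallskip

\textbf{MSC2020} \, 11F67 and 11F11.
\end{abstract}

\section{Introduction}

Fix a prime $d$ and a field $K$, equal to $\Q$ or real quadratic, whose discriminant $D$ is not divisible by $d$. The character $\chi$ of $K$ is then real, even and primitive modulo $D$. For a prime $p \nmid dD$, let $\Bcal_p$ be a Petersson-orthonormal basis of
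\[
\{ f \in S_2(\Gamma_0(dp^2))^{\new} \; : \; f|w_{p^2} = f \}.
\]
We prove the following form of the main theorem of Le Fourn (\cite{LF}, Theorem 1).

\begin{thm}
\label{thmmain}
For all primes $p \nmid dD$, with an absolute implied constant,
\[
\sum_{f \in \Bcal_p} \overline{a_1(f)} L(f \otimes \chi,1) = 2\pi - \frac{2\pi}{p-1} + O\left( \frac{\sqrt{D} \log^2(dDp)}{p^2} \right).
\]
\end{thm}

\begin{rem}
\hspace*{\fill}

$(a)$ In \cite{LF}, the prime $d$ belongs to $\{2,3,5,7,13\}$ and the error term is $O(\sqrt{D}(1+\log D)^3 \log^2(p)/p^2)$. For these $d$ we have $\log(dDp) \ll (1+\log D)\log p$, so Theorem \ref{thmmain} gives that error term with the exponent $3$ lowered to $2$.

$(b)$ The main term stated in \cite{LF} is $2\pi$ alone (we refer throughout to the arXiv version). \emph{That statement is false as it stands}: by Theorem \ref{thmmain}, for fixed $d$ and $D$, the sum minus $2\pi$ is asymptotic to $-2\pi/p$. The slip occurs at the last step. Lemma 7 of \cite{LF} subtracts $1/(p-1)$ times a moment of level $dp$, section 6 there finds the main term $2\pi$ for this moment, and the product is then left out. So the argument of \cite{LF} also leads to our main term, and its nonvanishing consequences are unaffected. The uncorrected estimate holds exactly in the range where its error term absorbs $1/p$, and there it follows from Theorem \ref{thmmain}.

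$(c)$ The proof in \cite{LF} establishes a new Petersson formula for Atkin--Lehner eigenspaces and constructs an orthonormal basis of oldforms. It then combines a P\'olya--Vinogradov inequality for twisted Kloosterman sums with partial summation against a Bessel function. Restricted formulas of this kind are used again in \cite{DLF} and \cite{HKLF}. We need none of these steps. We quote only classical facts that \cite{LF} also takes for granted: Atkin--Lehner theory, the transformation law of a twist, the ordinary Petersson formula and Weil's bound.
\end{rem}

The analytic content of Theorem \ref{thmmain} lies in the next estimate, which involves neither newforms nor signs.

\begin{prop}[First moment over the full space]
\label{propfull}
Let $N \geq 2$ be prime to $D$, let $1 \leq m \leq N$, and let $\Bcal$ be an orthonormal basis of $S_2(\Gamma_0(N))$. With an absolute implied constant,
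\[
\sum_{f \in \Bcal} \overline{a_m(f)} L(f \otimes \chi,1) = 4\pi \chi(m) + O\left( \frac{m \sqrt{D} \log^2(ND)}{N} \right).
\]
\end{prop}

Theorem \ref{thmmain} has the following consequence, which is the analytic input for the rank zero quotients of (\cite{LF}, Corollary 4).

\begin{cor}
\label{cormain}
There is an absolute constant $C$ such that, for every prime $p \nmid dD$ with $p \geq C D^{1/4} \log(dD)$, some newform $f \in S_2(\Gamma_0(dp^2))$ satisfies $f|w_{p^2} = f$ and $L(f \otimes \chi,1) \neq 0$.
\end{cor}

\begin{rem}
\hspace*{\fill}

$(a)$ Estimates like Proposition \ref{propfull} go back to Duke \cite{Duke}. Ellenberg \cite{Ell05} obtained the error $N^{-1+\varepsilon}$ for fixed $m$ and $D$, and Bettin \cite{Bettin} obtained $m \sqrt{D} N^{-1+\varepsilon}$ (in our normalisation) by Mellin transforms. The factor $N^{\varepsilon}$ is too large for Theorem \ref{thmmain}. Like these two authors and \cite{LF}, we use the functional equation far from its point of symmetry, and Weil's bound for the large moduli. The count of multiples of $\gcd(c,D)$ in Lemma \ref{lempointwise} also occurs in \cite{Ell05}. The simplification comes from applying it to the Poincar\'e series itself rather than to its Fourier expansion. This is close in spirit to the relative trace formula of Jackson and Knightly \cite{JK}, which requires weight greater than $2$.

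$(b)$ The removal of oldforms by subtracting a moment of lower level follows \cite{Ell04} and \cite{LF}. Formula \eqref{eqnewpart} below corresponds to Lemma 7 of \cite{LF}, which assumes $S_2(\Gamma_0(d)) = 0$; our proof of it is different and does not need this. Detecting an Atkin--Lehner sign by a Fourier coefficient is standard (\cite{ILS}, and \cite{IK}, Proposition 14.25), and \eqref{eqwd} is a version of this device that allows for oldforms. Scalar products of oldforms are also computed by means of traces in \cite{SPY}.
\end{rem}

Sections \ref{secnot} and \ref{secfe} fix the notations and recall the functional equation. Section \ref{seckey} expresses the sum over $\Bcal_p$ through sums over full spaces, and section \ref{secpoincare} bounds twisted Poincar\'e series. The three statements above are deduced in section \ref{secfinal}.

\section{Notations}
\label{secnot}

We write $\Hcal$ for the upper half-plane, $e(z) = e^{2 i \pi z}$ and $S_2(N) = S_2(\Gamma_0(N))$. All implied constants are absolute.

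\begin{itemize}
\item For $\gamma = \smat{r}{s}{t}{u} \in \mathrm{GL}_2^+(\R)$, put $(f|\gamma)(z) = (\det \gamma)(tz+u)^{-2} f(\gamma z)$. For $f = \sum_{n \geq 1} a_n(f) e(nz)$ and $q \geq 1$, put
\[
f|A_q = f|\smat{q}{0}{0}{1} = q f(qz), \qquad f|U_q = \sum_{j=0}^{q-1} f|\smat{1}{j}{0}{q} = \sum_{n \geq 1} a_{qn}(f) e(nz).
\]

\item The twist of such a series is $f \otimes \chi = \sum_{n \geq 1} \chi(n) a_n(f) e(nz)$. As $\chi$ is real and primitive,
\begin{equation}
\label{eqgauss}
(f \otimes \chi)(z) = \frac{1}{G(\chi)} \sum_{u=0}^{D-1} \chi(u) f\left(z + \frac{u}{D}\right),
\end{equation}
where the Gauss sum $G(\chi)$ has modulus $\sqrt{D}$. For a cusp form $f$, we denote by $L_\chi(f)$ the value at $s=1$ of the entire function $L(f \otimes \chi,s) = \sum_n \chi(n) a_n(f) n^{-s}$.

\item The Petersson product is $\langle f,g \rangle_N = \int_{\Gamma_0(N) \backslash \Hcal} \overline{f} g \, dx \, dy$. For an orthonormal basis $\Bcal$ of $S_2(N)$, put
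\[
P_{m,N} = \sum_{f \in \Bcal} \overline{a_m(f)} f .
\]
This form is characterised by $\langle P_{m,N}, g \rangle_N = a_m(g)$ for all $g \in S_2(N)$. The sum in Proposition \ref{propfull} is $L_\chi(P_{m,N})$.

\item For $Q \mid N$ prime to $N/Q$, the operator $w_Q$ on $S_2(N)$ is given by any matrix $\smat{Qr}{s}{Nt}{Qu}$ of determinant $Q$ with $r,s,t,u \in \Z$. The $w_Q$ are self-adjoint involutions preserving $S_2(N)^{\new}$, and $w_Q w_{N/Q} = w_N$ \cite{AL}. If $Q \mid M \mid N$, the same matrix gives $w_Q$ on $S_2(M)$. If $q$ is a prime factor of $Q$, dividing the first column by $q$ gives a matrix for $w_{Q/q}$ in level $N/q$, so
\begin{equation}
\label{eqwA}
f|w_Q = f|w_{Q/q}|A_q \qquad (f \in S_2(N/q)).
\end{equation}
Here $w_1$ is the identity.

\item By Atkin--Lehner theory (\cite{AL}, Theorem 5; see also \cite{ILS}, section 2),
\begin{equation}
\label{eqAL}
S_2(N) = \bigoplus_{M \mid N} \Big( \sum_{q \mid N/M} S_2(M)^{\new}|A_q \Big),
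\end{equation}
where $q$ runs over all positive divisors of $N/M$, and the summands for distinct $M$ are orthogonal.
\end{itemize}

\section{The functional equation}
\label{secfe}

Let $f \in S_2(N)$ with $N$ prime to $D$. The classical transformation law of twists (\cite{Bump}, section 1.5) says, for our even real $\chi$, that $f \otimes \chi \in S_2(ND^2)$ and $(f \otimes \chi)|w_{ND^2} = \chi(N) \, (f|w_N) \otimes \chi$. The substitution $y = 1/(ND^2 t)$ therefore gives, for every $\eta>0$,
\begin{equation}
\label{eqflip}
\int_0^{\eta} (f \otimes \chi)(iy) \, dy = - \chi(N) \int_{1/(ND^2\eta)}^{\infty} \big((f|w_N) \otimes \chi\big)(it) \, dt .
\end{equation}
Moreover,
\begin{equation}
\label{eqL}
L_\chi(f) = 2\pi \int_0^{\infty} (f \otimes \chi)(iy) \, dy, \qquad L_\chi(f|w_N) = -\chi(N) L_\chi(f), \qquad L_\chi(f|A_q) = \chi(q) L_\chi(f).
\end{equation}
The first formula is the Mellin transform at $s=1$, and the second is the limit of \eqref{eqflip} as $\eta \to \infty$. The third holds because $A_q$ multiplies the twisted Dirichlet series by $\chi(q) q^{1-s}$.

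\section{An exact formula for the contribution of the newforms}
\label{seckey}

We start with a standard computation of a trace.

\begin{lem}
\label{lemtrace}
Let $q$ be prime, $M \geq 1$ and $f \in S_2(qM)$. Put $f^\flat = f|U_q$ if $q \mid M$, and $f^\flat = f|U_q + f|w_q$ otherwise. Then $f^\flat \in S_2(M)$, and
\[
\langle g|A_q, f \rangle_{qM} = \langle g, f^\flat \rangle_M \qquad (g \in S_2(M)).
\]
In particular, if $q \nmid M$,
\begin{equation}
\label{eqwd}
P_{1,qM}|w_q = P_{1,M}|A_q - P_{q,qM}.
\end{equation}
\end{lem}

\begin{proof}
The form $h = f|\smat{1}{0}{0}{q}$ is modular for the group $\Gamma$ of matrices in $\Gamma_0(M)$ whose upper right entry is divisible by $q$. Changing $z$ into $z/q$ and unfolding, we get
\[
\langle g|A_q, f \rangle_{qM} = \int_{\Gamma \backslash \Hcal} \overline{g} h \, dx \, dy = \Big\langle g, \sum_{\gamma \in \Gamma \backslash \Gamma_0(M)} h|\gamma \Big\rangle_M ,
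\]
and the last sum lies in $S_2(M)$. The cosets $\Gamma \gamma$ are classified by the top row of $\gamma$ in $\mathbb{P}^1(\mathbb{F}_q)$. The points $(1:j)$ are represented by $\smat{1}{j}{0}{1}$ and contribute $f|U_q$. The point $(0:1)$ occurs only if $q \nmid M$. It is then represented by $\smat{q}{s}{M}{u}$ with $qu - Ms = 1$, and contributes $f|\smat{q}{s}{qM}{qu} = f|w_q$. So the sum is $f^\flat$.

If $q \nmid M$, taking $g = P_{1,M}$ shows that both sides of \eqref{eqwd} have scalar product $a_1(f|w_q)$ with every $f \in S_2(qM)$.
\end{proof}

\begin{lem}
\label{lemkey}
Let $p \nmid dD$ be prime. For $M \in \{p,p^2\}$, put
\[
T(M) = \frac{1}{2} \Big( L_\chi(P_{1,dM}) + \chi(d) L_\chi(P_{d,dM}) - L_\chi(P_{1,M}) \Big).
\]
Then
\[
\sum_{f \in \Bcal_p} \overline{a_1(f)} L_\chi(f) = T(p^2) - \frac{T(p)}{p-1}.
\]
\end{lem}

\begin{proof}
Write $w = w_{p^2}$ and $\langle \cdot,\cdot \rangle = \langle \cdot,\cdot \rangle_{dp^2}$. For $f \in S_2(dp^2)$, define
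\begin{equation}
\label{eqell}
\ell(f) = \tfrac{1}{2} L_\chi(f + f|w) = \tfrac{1}{2} L_\chi\big(f - \chi(d) f|w_d\big).
\end{equation}
The two expressions agree by \eqref{eqL}, since $w = w_d w_{dp^2}$. For $g \in S_2(p^2)$, the involution $w_d$ exchanges $g$ and $g|A_d$ by \eqref{eqwA}. Hence, by \eqref{eqL}, $\ell$ vanishes on $V = S_2(p^2) + S_2(p^2)|A_d$.

Now put
\[
F = P_{1,dp^2} - \frac{P_{1,dp}}{p-1}, \qquad H = \tfrac{1}{2}(F + F|w).
\]
We claim that $H$ is orthogonal to every $f \in S_2(dp)$. By \eqref{eqwA}, and because $\Gamma_0(dp^2)$ has index $p$ in $\Gamma_0(dp)$,
\[
\langle P_{1,dp^2}, f \rangle = a_1(f), \qquad \langle P_{1,dp^2}|w, f \rangle = a_1(f|w_p|A_p) = 0, \qquad \langle P_{1,dp}, f \rangle = p \, a_1(f).
\]
By Lemma \ref{lemtrace} with $M=d$, we have $f|U_p = g - f|w_p$ for some $g \in S_2(d)$. The same lemma with $M = dp$, together with \eqref{eqwA}, then gives
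\[
\langle P_{1,dp}|w, f \rangle = \langle P_{1,dp}|w_p, f|U_p \rangle_{dp} = a_1(f|U_p|w_p) = a_1(g|A_p - f) = - a_1(f).
\]
Thus $2 \langle H,f \rangle = a_1(f) - (p \, a_1(f) - a_1(f))/(p-1) = 0$, as claimed.

Being fixed by $w$, the form $H$ is also orthogonal to $S_2(dp)|w = S_2(dp)|A_p$, hence to all summands of \eqref{eqAL} with $M \mid dp$. So $H \in H_0 + V$, where $H_0$ is the orthogonal projection of $H$ on $S_2(dp^2)^{\new}$. The form $H_0$ is fixed by $w$. For $f \in \Bcal_p$ we have $\langle H_0,f \rangle = \langle F,f \rangle = a_1(f)$, because $P_{1,dp}$ is old. Therefore $H_0 = \sum_{f \in \Bcal_p} \overline{a_1(f)} f$, and
\begin{equation}
\label{eqnewpart}
\sum_{f \in \Bcal_p} \overline{a_1(f)} L_\chi(f) = \ell(H_0) = \ell(H) = \ell(F) = \ell(P_{1,dp^2}) - \frac{\ell(P_{1,dp})}{p-1}.
\end{equation}
Finally, inserting \eqref{eqwd} with $q=d$ in the second expression of \eqref{eqell} and using \eqref{eqL} gives $\ell(P_{1,dM}) = T(M)$.
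\end{proof}

\section{A pointwise bound for twisted Poincar\'e series}
\label{secpoincare}

Fix $m \geq 1$. We group the terms of the $m$-th Poincar\'e series of weight $2$ according to the lower left entry $c$ of the matrix.

\begin{defi}
For $c \geq 1$ and $z \in \Hcal$, let
\[
\Phi_c(z) = \sum_{\substack{b \in \Z \\ (b,c)=1}} \frac{1}{(cz+b)^2} \, e\left( \frac{m \overline{b}}{c} - \frac{m}{c(cz+b)} \right),
\]
where $b \overline{b} \equiv 1 \bmod c$. The exponentials have modulus at most $1$, so the series converges absolutely.
\end{defi}

Its Fourier expansion is classical:
\begin{equation}
\label{eqfourier}
\Phi_c(z) = - 2\pi \sum_{n \geq 1} \sqrt{\frac{n}{m}} \, \frac{S(m,n;c)}{c} J_1\left( \frac{4\pi\sqrt{mn}}{c} \right) e(nz),
\end{equation}
where
\[
S(m,n;c) = \sum_{b \in (\Z/c\Z)^*} e\left(\frac{m\overline{b} + nb}{c}\right), \qquad J_1(x) = \sum_{k \geq 0} \frac{(-1)^k (x/2)^{2k+1}}{k! \, (k+1)!}.
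\]
To check it, expand $e(-m/(c(cz+b)))$ as a power series and sum over each class of $b$ modulo $c$ with Lipschitz's formula $\sum_{l \in \Z} (z+l)^{-k-2} = \frac{(-2i\pi)^{k+2}}{(k+1)!} \sum_{n \geq 1} n^{k+1} e(nz)$.

In view of \eqref{eqfourier}, the ordinary Petersson formula (\cite{IK}, Proposition 14.5; see \cite{Rankin}, section 5.7, for weight $2$) reads
\begin{equation}
\label{eqpetersson}
a_n(P_{m,N}) = 4 \pi m \Big( \delta_{mn} + \sum_{c>0, \, N \mid c} a_n(\Phi_c) \Big) \qquad (n, N \geq 1).
\end{equation}
Weil's bound (\cite{IK}, Corollary 11.12) is $|S(m,n;c)| \leq (m,n,c)^{1/2} \tau(c) \sqrt{c}$, where $\tau(c) \ll c^{1/4}$ is the number of divisors of $c$. Since $|J_1(x)| \leq x/2$ for $x \geq 0$, it gives, uniformly in $m$,
\begin{equation}
\label{eqweil}
a_n(\Phi_c) \ll n^2 c^{-5/4}.
\end{equation}

\begin{lem}
\label{lempointwise}
For $c \neq D$ and $y>0$,
\[
|(\Phi_c \otimes \chi)(iy)| \leq \frac{\pi \sqrt{D}}{cy} \qquad \textrm{and} \qquad (\Phi_c \otimes \chi)(iy) \ll \frac{1}{c^{5/4} y^3}.
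\]
\end{lem}

\begin{proof}
The second bound follows from \eqref{eqweil} and $\sum_{n \geq 1} n^2 e^{-2\pi n y} \ll y^{-3}$. For the first, \eqref{eqgauss} and the definition of $\Phi_c$ give
\[
|(\Phi_c \otimes \chi)(iy)| \leq \frac{1}{\sqrt{D}} \sum_{\substack{0 \leq u < D \\ (u,D)=1}} \; \sum_{\substack{b \in \Z \\ (b,c)=1}} \frac{1}{\big((cu+bD)/D\big)^2 + c^2y^2}.
\]
The integer $cu+bD$ is a multiple of $g = \gcd(c,D)$. It is not zero, because the reduced fractions $u/D$ and $-b/c$ have different denominators. It takes each value at most $g$ times, because that value determines $u$ modulo $D/g$, and $u$ then determines $b$. So the double sum is at most
\[
g \sum_{j \neq 0} \frac{1}{(jg/D)^2 + c^2y^2} \leq D \int_{\R} \frac{dt}{t^2 + c^2y^2} = \frac{\pi D}{cy}. \qedhere
\]
\end{proof}

\section{Final estimates and proofs of the main results}
\label{secfinal}

\begin{proof}[Proof of Proposition \ref{propfull}]
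Put $P = P_{m,N}$ and $\eta = (ND)^{-2}$. We cut the integral in \eqref{eqL} at $\eta$ and insert \eqref{eqpetersson} for $y \geq \eta$, where everything converges absolutely by \eqref{eqweil}:
\[
L_\chi(P) = 4\pi \chi(m) e^{-2\pi m \eta} + 8\pi^2 m \sum_{N \mid c} \int_\eta^\infty (\Phi_c \otimes \chi)(iy) \, dy + 2\pi \int_0^\eta (P \otimes \chi)(iy) \, dy.
\]
The first term is $4\pi\chi(m) + O(m/N)$.

In the second term $c \neq D$, since $N \geq 2$ is prime to $D$. Let $\varepsilon = 1/\log(1/\eta)$, so that $0<\varepsilon<1$ and $\eta^{-2\varepsilon} \ll 1$. The geometric mean of the two bounds of Lemma \ref{lempointwise}, with weights $1-\varepsilon$ and $\varepsilon$, shows that this term is
\[
\ll m \sqrt{D} \sum_{N \mid c} \frac{1}{c^{1+\varepsilon/4}} \int_\eta^\infty \frac{dy}{y^{1+2\varepsilon}} \leq m \sqrt{D} \, \frac{\zeta(1+\varepsilon/4)}{N} \, \frac{\eta^{-2\varepsilon}}{2\varepsilon} \ll \frac{m \sqrt{D} \log^2(ND)}{N}.
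\]

For the third term, \eqref{eqpetersson} and \eqref{eqweil} give $\|P_{n,N}\|^2 = a_n(P_{n,N}) \ll n^3$ for all $n$. By Cauchy--Schwarz,
\[
|a_n(P|w_N)| = |\langle P_{n,N}, P|w_N \rangle_N| \leq \|P_{n,N}\| \, \|P_{m,N}\| \ll (mn)^{3/2}.
\]
Since $1/(ND^2\eta) = N$, formula \eqref{eqflip} shows that the third term is $\ll m^{3/2} \sum_{n \geq 1} \sqrt{n} \, e^{-2\pi n N}$. This is $O(m/N)$ because $m \leq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $M \in \{p,p^2\}$. Proposition \ref{propfull} for $(m,N) = (1,dM)$, $(d,dM)$ and $(1,M)$ gives
\[
T(M) = \frac{4\pi + 4\pi\chi(d)^2 - 4\pi}{2} + O\left( \frac{\sqrt{D} \log^2(dDM)}{M} \right) = 2\pi + O\left( \frac{\sqrt{D} \log^2(dDp)}{M} \right).
\]
The theorem now follows from Lemma \ref{lemkey}, as $p(p-1) \geq p^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
Let $C \geq 5$ and $p \geq C D^{1/4} \log(dD)$. Then $p \geq 3$, so the main term of Theorem \ref{thmmain} is at least $\pi$. As $\log(dDx)/x$ decreases for $x \geq 2$, the error term is $O(\log^2(C)/C^2)$. The sum is therefore nonzero if $C$ is large enough. Newforms are pairwise orthogonal eigenvectors of $w_{p^2}$, so we may take $\Bcal_p$ to consist of multiples of newforms, and one of them has $L(f \otimes \chi,1) \neq 0$.
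\end{proof}

\begin{thebibliography}{HKLF25}

\bibitem[AL70]{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[Bet16]{Bettin} S. Bettin, \emph{The first moment of twisted Hecke $L$-functions with unbounded shifts}, arXiv:1605.02440.

\bibitem[Bum97]{Bump} D. Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

\bibitem[DLF19]{DLF} N. Dogra and S. Le Fourn, \emph{Quadratic Chabauty for modular curves and modular forms of rank one}, arXiv:1906.08751.

\bibitem[Duk95]{Duke} W. Duke, \emph{The critical order of vanishing of automorphic $L$-functions with large level}, Invent. Math. \textbf{119} (1995), 165--174.

\bibitem[Ell04]{Ell04} J. S. Ellenberg, \emph{Galois representations attached to $\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. \textbf{126} (2004), 763--787.

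\bibitem[Ell05]{Ell05} J. S. Ellenberg, \emph{On the error term in Duke's estimate for the average special value of $L$-functions}, Canad. Math. Bull. \textbf{48} (2005), 535--546.

\bibitem[HKLF25]{HKLF} S. Hashimoto, T. Keller and S. Le Fourn, \emph{Rational points on $X_0(N)^*$ when $N$ is non-squarefree}, arXiv:2505.00680.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem[ILS00]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[JK12]{JK} J. Jackson and A. Knightly, \emph{Averages of twisted $L$-functions}, arXiv:1204.2253.

\bibitem[LF17]{LF} S. Le Fourn, \emph{Nonvanishing of central values of $L$-functions of newforms in $S_2(\Gamma_0(dp^2))$ twisted by quadratic characters}, Canad. Math. Bull. \textbf{60} (2017); arXiv:1506.08723.

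\bibitem[Ran77]{Rankin} R. A. Rankin, \emph{Modular forms and functions}, Cambridge University Press, 1977.

\bibitem[SPY18]{SPY} R. Schulze-Pillot and A. Yenirce, \emph{Petersson products of bases of spaces of cusp forms and estimates for Fourier coefficients}, Int. J. Number Theory \textbf{14} (2018).

\end{thebibliography}

\end{document}
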